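\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\title[The exact exceptional cone]{The exact exceptional cone in the global zero distribution for complex linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
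We consider linear differential equations of order $n\ge2$ whose
coefficients are exponential sums, possibly perturbed by entire functions
of smaller weighted type. X.-Y. Li proved an asymptotic law for the zeros
of the solutions whose initial vectors avoid a pluripolar cone. We give an
asymptotic formula valid for every nonzero solution, and determine exactly
the cone on which the law fails. The possible size of this cone is governed
by a sharp integral test for Hausdorff measures, with a triple logarithm
where polar sets have a single one. For perturbed equations the cone need
not lie in a countable union of proper subspaces. However, if a coupling
constant is inserted into any of these equations, then for all its values
outside a polar set the cone is a finite union of proper subspaces, and for
$n=2$ it is $\{0\}$. For unperturbed almost periodic coefficients it is
always a finite union.
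\end{abstract}
\maketitle

\noindent\textit{2020 Mathematics Subject Classification.}
34M10, 30D35, 34D09, 28A78.

\section{Introduction}\label{sec:intro}

Most solutions of a linear differential equation with exponential-sum
coefficients have asymptotically the same number of zeros in a large disk.
We ask which solutions do not. Consider on $\C$ the equation
\begin{equation}\label{eq:main}
 f^{(n)}+\sum_{j=0}^{n-2}A_j(z)f^{(j)}=0,\qquad
 A_j(z)=\sum_{\lambda\in\Gamma_j}P_{j,\lambda}(z)e^{\lambda z}+G_j(z).
\end{equation}
Here $n\ge2$, the sets $\Gamma_j\subset\C$ are finite, the $P_{j,\lambda}$
are nonzero polynomials, and the $G_j$ are entire. We assume that
\begin{equation}\label{eq:gap}
 a:=\max_{j,\lambda}\frac{|\lambda|}{n-j}>0,\qquad
 |G_j(z)|\le Ce^{(n-j)b|z|}\quad\text{for some }0<b<a .
\end{equation}
The equation is \emph{unperturbed} if all $G_j$ vanish. For $\bc\in\C^n$,
let $f_\bc$ be the solution for which
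$\mathbf Y_\bc=(f_\bc,f_\bc',\ldots,f_\bc^{(n-1)})$ equals $\bc$ at $0$.

Let $\beta$ be the largest value of $\deg P_{j,\lambda}/(n-j)$ among the
terms with $|\lambda|=(n-j)a$. Let $\Omega$ be the set of quotients
$\lambda/(n-j)$ for those of these terms that attain it. For
$\omega\in\Omega$ put
\[
 p_\omega(\mu)=\mu^n+\sum_{j=0}^{n-2}\gamma_j\mu^j,\qquad
 \gamma_j=\lim_{x\to+\infty}
 \frac{\omega^{j-n}A_j(x/\omega)}{(x^\beta e^x)^{n-j}} .
\]
Some $\gamma_j$ is nonzero, so $p_\omega$ has $q=q_\omega\ge2$ distinct
roots. Let $C_\omega$ be $(2\pi)^{-3/2}$ times the perimeter of their
convex hull, a segment being counted twice. Throughout,
\[
 R=ar,\qquad Q=R^\beta e^R,\qquad D(r)=Q\sqrt R,
\]
and $n(r,1/f)$, $N(r,1/f)$ are the usual counting functions of the zeros.

Li \cite[Theorems~1.4 and~1.5]{Li} proved that, for $\bc$ outside a
pluripolar cone,
\begin{equation}\label{eq:count}
 n(r,1/f_\bc)=\Bigl(\sum_{\omega\in\Omega}C_\omega+o(1)\Bigr)D(r),
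\end{equation}
and that, for each $\omega\in\Omega$ and small fixed $\varepsilon>0$,
\begin{equation}\label{eq:law}
 \frac1{D(r)}
 \sum_{\substack{f_\bc(\zeta)=0,\ 0<|\zeta|\le r\\|\arg(\omega\zeta)|<\varepsilon}}
 \delta_{(a(r-|\zeta|),\,\sqrt R\arg(\omega\zeta))}
 \ \Longrightarrow\
 C_\omega e^{-u}\frac{e^{-\tau^2/2}}{\sqrt{2\pi}}\dd u\dd\tau .
\end{equation}
Zeros are repeated according to multiplicity, and the convergence is against
bounded continuous functions on $[0,\infty)\times\R$.

The \emph{exceptional cone} $\mathcal E$ consists of $\mathbf0$ and all
$\bc$ for which \eqref{eq:count} or one of the limits \eqref{eq:law} fails.
It can contain nonzero vectors: the equation
\begin{equation}\label{eq:model}
 f''-\tfrac14(1+e^{2z})f=0
\end{equation}
has the zero-free solutions $\exp(-z/2\pm e^z/2)$. Li showed that
$\mathcal E$ is a finite union of proper subspaces for unperturbed periodic
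equations \cite[Proposition~7.2]{Li}, and asked whether it lies in a
countable union of proper subspaces for every unperturbed equation
\cite[\S7.5]{Li}.

\medskip
\noindent\textbf{Main conclusion.}
A vector is exceptional exactly when it is extremely close to a positive
proportion of the subspaces of subdominant solutions. This gives the optimal
bound for the size of $\mathcal E$ in the class \eqref{eq:main}. For every
equation, and for all values of a coupling constant outside a polar set,
$\mathcal E$ is a finite union of proper subspaces.

\subsection*{A formula for every solution}

Fix $\omega\in\Omega$; we usually omit it from the notation. Call $y\in\R$
\emph{regular} if the numbers $\Rea(\mu e^{iy})$, for the $q$ distinct roots
$\mu$ of $p_\omega$, are distinct. Only finitely many $y$ modulo $2\pi$ are
not regular. For regular $y$, list these numbers as
$\sigma_1(y)<\cdots<\sigma_q(y)$. Put $V^0(y)=\{\mathbf0\}$ and
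\[
 V^k(y)=\Bigl\{\bc:\limsup_{x\to+\infty}
 \frac{\log\|\mathbf Y_\bc((x+iy)/\omega)\|}{x^\beta e^x}\le\sigma_k(y)\Bigr\},
 \qquad1\le k\le q .
\]
By Lemma~\ref{lem:growth}, these subspaces increase strictly to
$V^q(y)=\C^n$, and they are constant on each interval of regular values.

We say that $\bc$ \emph{approaches} a sequence $(Z_\ell)_{\ell\in\Z}$ of
subspaces if, for some $\varepsilon>0$, the set
\begin{equation}\label{eq:approach}
 \bigl\{\ell\in\Z:\dist(\bc,Z_\ell)\le\exp(-e^{\varepsilon\ell^2})\bigr\}
\end{equation}
has positive upper density. Densities are computed on the intervals
$[-N,N]$. The notion is invariant under invertible linear maps. For any
$d\ge1$, a vector approaches $(Z_\ell)$ if and only if it approaches one of
the $d$ sequences $(Z_{\nu+d\ell})_\ell$, $0\le\nu<d$.

\begin{theorem}\label{thm:exact}
For every equation \eqref{eq:main} and every unit vector $\bc$,
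\begin{equation}\label{eq:all}
 N(r,1/f_\bc)=\frac1{2\pi R}\sum_{\omega\in\Omega}\int_\R F_\omega(r,y)\dd y
 +o\bigl(D(r)/R\bigr),
\end{equation}
where
\[
 F_\omega(r,y)=\max_{1\le k\le q}
 \bigl\{Qe^{-y^2/(2R)}\sigma_k(y)+\log\dist(\bc,V^{k-1}(y))\bigr\}.
\]
Moreover, for $\bc\ne\mathbf0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\bc\in\mathcal E$;
\item[(ii)] the formula \eqref{eq:count} fails;
\item[(iii)] $\bc$ approaches $(V^{q-1}(y+2\pi\ell))_{\ell\in\Z}$ for some
$\omega\in\Omega$ and some regular $y$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{ss:exact}. Up to a shift of the index,
only finitely many sequences occur in (iii).

\subsection*{The size of the exceptional cone}

A \emph{gauge} is a continuous increasing function $h$ with $h(0)=0$ such
that $h(t)/t^2$ is nonincreasing. Let $\mathcal H_h$ be the Hausdorff
measure on $\C^n$ defined by the function $t^{2n-2}h(t)$. It vanishes on
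complex hyperplanes.

\begin{theorem}\label{thm:size}
Let $n\ge2$ and let $h$ be a gauge. Then $\mathcal H_h(\mathcal E)=0$ for
every equation \eqref{eq:main} of order $n$ if and only if
\begin{equation}\label{eq:test}
 \int_0\frac{h(t)\dd t}{t\,\log(1/t)\,\log\log(1/t)}<\infty .
\end{equation}
In particular, in every order there is a perturbed equation whose
exceptional cone is not contained in a countable union of proper subspaces.
\end{theorem}

The proof is given in Section~\ref{ss:size}. The gauge
$(\log\log\log(1/t))^{-s}$ satisfies \eqref{eq:test} exactly when $s>1$.
By contrast, a polar set in the plane can have positive measure for the
gauge $(\log(1/t))^{-1}$.

\subsection*{Finite unions of linear subspaces}

We call \eqref{eq:main} \emph{tame} if it has two properties. First,
$\mathcal E$ is a finite union of proper linear subspaces. Second, every
nonzero solution satisfies \eqref{eq:count} and \eqref{eq:law} with
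$C_\omega$ replaced by constants $C_\omega(\bc)\ge0$, which take only
finitely many values.

For $\kappa\in\C\setminus\{0\}$, the equation
\begin{equation}\label{eq:kappa}
 f^{(n)}+\sum_{j=0}^{n-2}\kappa^{n-j}A_j(z)f^{(j)}=0
\end{equation}
is again of the form \eqref{eq:main}, with the same $a$, $\beta$ and
$\Omega$. Its constants are $|\kappa|C_\omega$.

\begin{theorem}\label{thm:coupling}
For every equation \eqref{eq:main} there is a polar set
$\mathcal P\subset\C$, containing $0$, such that \eqref{eq:kappa} is tame
for all $\kappa\notin\mathcal P$.

Suppose also that each $p_\omega$ has the form $\mu^n+\gamma_0$, as is
always the case when $n=2$. Then, for $\kappa\notin\mathcal P$, the
exceptional cone of \eqref{eq:kappa} is $\{\mathbf0\}$.
\end{theorem}

The proof is given in Section~\ref{ss:coupling}. Polar sets have Hausdorff
dimension zero, so the conclusions hold, for instance, for almost every real
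$\kappa$. Exceptional values of $\kappa$ do occur: for the first assertion
by Theorem~\ref{thm:size}, and for the second by \eqref{eq:model}. For two
classes of equations, each containing the periodic class, tameness holds
without exception.

\begin{theorem}\label{thm:classes}
An unperturbed equation \eqref{eq:main} is tame in each of the following
cases:
\begin{enumerate}
\item[(a)] all frequencies lie on one line through the origin, and all
$P_{j,\lambda}$ are constant;
\item[(b)] all frequencies are integer multiples of one number, and
$\deg P_{j,\lambda}<n-j-|\lambda|/a$ whenever $P_{j,\lambda}$ is not
constant.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{ss:classes}.

Thus Li's question has a positive answer, with a finite union, for every
equation outside a polar set of couplings, and for all equations in
Theorem~\ref{thm:classes}. It has a negative answer in the perturbed class.
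We do not settle it for every unperturbed equation; see
Section~\ref{sec:questions}.

\subsection*{Background and related work}

The closest earlier work is \cite{Li}. The limiting polynomials, the windows
of width $\sqrt R$, the comparison with a constant system uniformly over many
strips, and the averaging that produces the perimeter all come from there.
In \cite{Li} the norm of a whole fundamental system is estimated, and a
plurisubharmonic potential transfers the estimate to individual solutions.
We estimate each solution directly in terms of its distances from the
subspaces $V^k(y)$. This extends a device used in \cite[\S7.2]{Li} for
periodic equations. The tool is Coppel's roughness theorem for exponential
dichotomies \cite{Coppel}.

Theorem~\ref{thm:size} is in the spirit of Hyllengren's description
\cite{Hyllengren} of the Valiron deficient values of meromorphic functions
of finite order, which also replaces capacity by coverings with rapidly
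shrinking disks. Our lower bound uses the mass transference principle of
Beresnevich and Velani \cite{BV}. The use of Szemer\'edi's theorem
\cite{Szemeredi} to show that a set of positive density forces periodic
vanishing is familiar from the work of B\'ezivin \cite{Bezivin} and
Methfessel \cite{Methfessel} on recurrences with variable coefficients.
Lemma~\ref{lem:progression} is an approximate version for subspaces.

\bigskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:growth} contains the growth estimates, and
Section~\ref{sec:transfer} turns them into zero counts.
Section~\ref{sec:spaces} studies sequences of subspaces. Three auxiliary
proofs are collected in Section~\ref{sec:aux}. The theorems above are proved
in Section~\ref{sec:proofs}, and Section~\ref{sec:questions} gives examples
and the remaining question.

\section{Normalized equations and uniform growth}\label{sec:growth}

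\subsection{Growth on horizontal lines}

Fix $\omega\in\Omega$. The function $w(t)=f(t/\omega)$ satisfies
\begin{equation}\label{eq:normal}
 w^{(n)}+\sum_{j=0}^{n-2}B_j(t)w^{(j)}=0,
\end{equation}
with $B_j(t)=\omega^{j-n}A_j(t/\omega)$. We have $b<a$, and
$\Rea(\lambda/\omega)<n-j$ for $\lambda\in\Gamma_j$,
$\lambda\ne(n-j)\omega$. Hence there is $\theta_0>0$ such that
\begin{equation}\label{eq:sector}
 B_j(t)=(\gamma_j+o(1))(t^\beta e^t)^{n-j},
 \qquad t\to\infty,\quad|\arg t|\le\theta_0 .
\end{equation}
Call an equation \eqref{eq:normal} \emph{admissible} if its coefficients are
entire functions of exponential type satisfying \eqref{eq:sector}. For such
an equation we write $\mathbf Y=(w,\ldots,w^{(n-1)})$ and
$\bc=\mathbf Y(0)$, and define $V^k(y)$ by the growth of
$\mathbf Y(x+iy)$. This differs from the notation of the introduction by a
fixed diagonal matrix, which changes norms and distances only by bounded
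factors.

Let $y\in\R$ and $X\ge1$, and let $g\ge1$ be a $C^1$ function on
$[X,\infty)$. Unless otherwise stated, $g(x)=x^\beta e^x$. Put
\[
 u_j=\frac{w^{(j)}(x+iy)}{(g(x)e^{iy})^j}\quad(0\le j<n),\qquad
 s=\int_X^xg .
\]
If $\mathbf A$ is the companion matrix of $p_\omega$, then
\begin{equation}\label{eq:system}
 \frac{\mathrm d\bu}{\mathrm ds}=(e^{iy}\mathbf A+\mathbf E(s))\bu,
 \qquad s\ge0,
\end{equation}
where
\begin{equation}\label{eq:error}
 \|\mathbf E\|\le n\frac{|g'|}{g^2}
 +\sum_{j=0}^{n-2}\Bigl|\frac{B_j(x+iy)}{(ge^{iy})^{n-j}}-\gamma_j\Bigr| .
\end{equation}
Let $\mathbf M$ be the invertible matrix with $\bu(0)=\mathbf M\bc$. Let
$\mathbf U(s)$ be the fundamental matrix of \eqref{eq:system} with
$\mathbf U(0)=\mathbf I$.

\begin{lemma}\label{lem:dichotomy}
Let $K$ be a compact set of regular values, and let $\delta>0$ satisfy
$4\delta\le\sigma_{k+1}-\sigma_k$ on $K$ for $1\le k<q$. There are
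$\eta,C>0$ with the following property. If $y\in K+2\pi\Z$ and
$\mathbf E$ is continuous with $\|\mathbf E\|\le\eta$, there are projections
$\mathbf P_0=\mathbf0,\mathbf P_1,\ldots,\mathbf P_q=\mathbf I$ such that
\begin{equation}\label{eq:dichotomy}
 \|\mathbf U(s)\mathbf P_k\|\le Ce^{(\sigma_k+\delta)s},\qquad
 \|(\mathbf I-\mathbf P_{k-1})\mathbf U(s)^{-1}\|\le Ce^{-(\sigma_k-\delta)s}
\end{equation}
for $s\ge0$ and $1\le k\le q$. The rank of $\mathbf P_k$ is the total
multiplicity of the roots corresponding to $\sigma_1,\ldots,\sigma_k$. If
$\mathbf E$ depends holomorphically on parameters, so does $\mathbf P_k$.
\end{lemma}

The proof is given in Section~\ref{ss:dichotomy}.

\begin{lemma}\label{lem:growth}
For an admissible equation, the subspaces $V^k(y)$ are constant on each
interval of regular values, and $\mathbf MV^k(y)=\im\mathbf P_k$ whenever
Lemma~\ref{lem:dichotomy} applies. For every compact set $K$ of regular
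values and every $\delta>0$ there is $C$ such that
\begin{equation}\label{eq:growth}
 \Bigl|\log\|\mathbf Y(x+iy)\|
 -\max_k\bigl\{x^\beta e^x\sigma_k(y)+\log\dist(\bc,V^{k-1}(y))\bigr\}\Bigr|
 \le\delta x^\beta e^x+e^{C(1+|y|)}
\end{equation}
for all $\bc\ne\mathbf0$, $y\in K+2\pi\Z$ and $x\ge C(1+|y|)$.
\end{lemma}

The proof is given in Section~\ref{ss:growth}.

\subsection{Dependence on parameters}\label{ss:param}

A \emph{family} will mean a family of admissible equations, with common
$\beta$ and $\gamma_j$, whose coefficients $B_{j,\xi}(t)$ are entire in
$(t,\xi)\in\C\times\C^p$. Write $V^k_\xi(y)$ for their subspaces. Fix $k<q$
and regular values $y_1,\ldots,y_m$, and put
\[
 Z(\xi)=V_\xi^k(y_1)\cap\cdots\cap V_\xi^k(y_m).
\]
Fix $\delta$ and $\eta$ as in Lemma~\ref{lem:dichotomy} for
$K=\{y_1,\ldots,y_m\}$. We say that an open set $\mathcal D\subset\C^p$ has
\emph{height at most $H$}, where $H\ge1$, if one choice of $X$ gives
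$\|\mathbf E\|\le\eta$ and $\|\mathbf M^{\pm1}\|\le e^H$ for all
$\xi\in\mathcal D$ and all $y\in K$.

\begin{lemma}\label{lem:minor}
Let $\Xi\subset\C^p$, and let $\xi_*\in\Xi$ minimize $\dim Z(\xi)$ on $\Xi$.
There is a constant $C$ with the following property. On every open set
$\mathcal D\ni\xi_*$ of height at most $H$ there is a holomorphic function
$\Delta$ with $|\Delta|\le1$ and $|\Delta(\xi_*)|\ge e^{-CH}$ such that, if
$\xi\in\Xi\cap\mathcal D$ and $\Delta(\xi)\ne0$, then
$\dim Z(\xi)=\dim Z(\xi_*)$ and
\[
 \dist(\bc,Z(\xi))\le\frac1{|\Delta(\xi)|}
 \max_\nu\dist(\bc,V^k_\xi(y_\nu)),\qquad\bc\in\C^n .
\]
\end{lemma}

\begin{proof}
Stack the matrices $(\mathbf I-\mathbf P_k)\mathbf M$ belonging to
$y_1,\ldots,y_m$ into one matrix $\mathbf L(\xi)$ with $n$ columns. It is
holomorphic on $\mathcal D$. The projections are uniformly bounded by
\eqref{eq:dichotomy}, so Lemma~\ref{lem:growth} gives
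\begin{equation}\label{eq:L}
 e^{-H}\max_\nu\dist(\bc,V^k_\xi(y_\nu))\le\|\mathbf L(\xi)\bc\|
 \le C_1e^H\max_\nu\dist(\bc,V^k_\xi(y_\nu)).
\end{equation}
In particular $\ker\mathbf L(\xi)=Z(\xi)$. Put $\rho=n-\dim Z(\xi_*)\ge1$.
At $\xi_*$, the maximum in \eqref{eq:L} is at least
$c_0\dist(\bc,Z(\xi_*))$, where $c_0>0$ does not depend on $\mathcal D$.
Thus the nonzero singular values of $\mathbf L(\xi_*)$ are at least
$c_0e^{-H}$. By the Cauchy--Binet formula, some minor of order $\rho$ has
modulus at least $e^{-CH}$ at $\xi_*$. Let $\Delta$ be this minor divided
by $(C_1e^H)^\rho$. Then $|\Delta|\le1$.

On $\Xi\cap\mathcal D$ the rank of $\mathbf L$ is at most $\rho$. Where
$\Delta\ne0$ it therefore equals $\rho$, and the least nonzero singular
value is at least $C_1e^H|\Delta|$. Now use the second inequality in
\eqref{eq:L}.
\end{proof}

\section{Global estimates and transfer to zero counts}\label{sec:transfer}

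Near the ray $\arg z=-\arg\omega$, we parametrize the circle $|z|=r$ by
\[
 z_\omega(r,y)=\bigl(\sqrt{R^2-y^2}+iy\bigr)/\omega .
\]
For a unit vector $\bc$, all the distances in the definition of $F_\omega$
are at most $1$, with equality for $k=1$. Hence
\begin{equation}\label{eq:Fbounds}
 Qe^{-y^2/(2R)}\sigma_1(y)\le F_\omega(r,y)\le Qe^{-y^2/(2R)}\sigma_q(y).
\end{equation}

\begin{lemma}\label{lem:circle}
Let $\|\bc\|=1$. For every $\omega\in\Omega$ and $L>0$,
\begin{equation}\label{eq:circle}
 \int_{|y|\le L\sqrt R}
 \bigl|\log|f_\bc(z_\omega(r,y))|-F_\omega(r,y)\bigr|\dd y=o(D(r)).
\end{equation}
Moreover, \eqref{eq:all} holds.
\end{lemma}

The proof is given in Section~\ref{ss:circle}.

\begin{proposition}\label{prop:transfer}
Let $\bc\ne\mathbf0$ and let $d\ge1$ be an integer. Suppose that for each
$\omega$ there is a $2\pi d$-periodic function $k(y)\in\{1,\ldots,q\}$,
constant on intervals of regular values, such that for every regular $y$
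\[
 \bc\in V^{k(y)}(y),\qquad
 \bc\text{ does not approach }\bigl(V^{k(y)-1}(y+2\pi d\ell)\bigr)_\ell .
\]
Then \eqref{eq:count} and \eqref{eq:law} hold with $C_\omega$ replaced by
$C_\omega(\bc)=\bar\sigma_\omega/\sqrt{2\pi}\ge0$, where
$\bar\sigma_\omega$ is the mean value of $\sigma_{k(y)}(y)$.
\end{proposition}

By Cauchy's perimeter formula, the mean of $\sigma_q$ is
$\sqrt{2\pi}\,C_\omega$. Thus $C_\omega(\bc)=C_\omega$ if $k\equiv q$.

\begin{proof}
Take $\|\bc\|=1$ and fix $L$. The terms of $F_\omega$ with $k>k(y)$ are
$-\infty$. Hence
\[
 0\le Qe^{-y^2/(2R)}\sigma_{k(y)}(y)-F_\omega(r,y)\le e^{R/2}
\]
unless $\dist(\bc,V^{k(y)-1}(y))\le\exp(-e^{R/2})$. Write
$y=y_0+2\pi d\ell$ with $0\le y_0<2\pi d$. If $|y|\le L\sqrt R$ and $R$ is
large, then $|\ell|\le L\sqrt R$. So the last inequality puts $\ell$ in one
of finitely many sets \eqref{eq:approach} with $\varepsilon=1/(2L^2)$, each
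of density zero. The corresponding $y$ therefore have measure $o(\sqrt R)$.
By \eqref{eq:Fbounds}, we may replace $F_\omega$ by
$Qe^{-y^2/(2R)}\sigma_{k(y)}(y)$ in both \eqref{eq:circle} and
\eqref{eq:all}.

Averaging the periodic factor gives
$N(r,1/f_\bc)=(C'+o(1))D(r)/R$, where $C'=\sum_\omega C_\omega(\bc)$.
For fixed $v>0$,
\[
 N(r,1/f_\bc)-N(re^{-v/R},1/f_\bc)\le\frac vR\,n(r,1/f_\bc)
 \le N(re^{v/R},1/f_\bc)-N(r,1/f_\bc).
\]
Replacing $r$ by $re^{\pm v/R}$ multiplies $D(r)/R$ by $e^{\pm v}+o(1)$.
Letting $r\to\infty$ and then $v\to0$, we obtain
$n(r,1/f_\bc)/D(r)\to C'$.

Next introduce coordinates by $\omega z=R\exp(-u/R+i\tau/\sqrt R)$. The
zero-counting measure of $f_\bc$ is the Laplacian of
$(2\pi)^{-1}\log|f_\bc|$. For $\phi\in C_c^\infty(\R^2)$ this gives
\[
 \frac1{D(r)}\sum_{f_\bc(\zeta)=0}\phi(u(\zeta),\tau(\zeta))
 =\frac1{2\pi}\iint\frac{\log|f_\bc|}{Q}
 \bigl(\phi_{uu}+R^{-1}\phi_{\tau\tau}\bigr)\dd u\dd\tau .
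\]
Apply \eqref{eq:circle} on the circle of radius $re^{-u/R}$. On that circle,
$y/\sqrt R-\tau$ tends to zero together with its $\tau$-derivative, locally
uniformly. So $Q^{-1}\log|f_\bc|$, as a function of $\tau$, converges weakly
to $\bar\sigma_\omega e^{-u-\tau^2/2}$, and it is bounded in
$L^1_{\rm loc}$ uniformly for bounded $u$. By dominated convergence, the
normalized zero measures converge as distributions to
\[
 (2\pi)^{-1}\bar\sigma_\omega e^{-u-\tau^2/2}\dd u\dd\tau .
\]
As they are positive, $\bar\sigma_\omega\ge0$ and they converge against
$C_c(\R^2)$. The limit gives no mass to $u=0$, so we may restrict to
$u\ge0$, that is, to $|z|\le r$. On compact sets $a(r-|z|)=u+o(1)$. This
proves \eqref{eq:law} for compactly supported test functions.

The limiting masses add up to $C'=\lim n(r,1/f_\bc)/D(r)$. Hence no mass
escapes, and \eqref{eq:law} holds for bounded continuous test functions.
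\end{proof}

\section{Sequences of solution spaces}\label{sec:spaces}

\subsection{Arbitrary sequences}

Put $\rho_\nu=\exp(-e^{2^\nu})$. The substitution
$v=\log\log\log(1/t)$ shows that \eqref{eq:test} is equivalent to
$\sum_\nu h(\rho_\nu)<\infty$, and also to
$\sum_\nu h(\rho_{2\nu})<\infty$.

\begin{lemma}\label{lem:cover}
If $h$ satisfies \eqref{eq:test}, the set of vectors approaching a given
sequence $(Z_\ell)$ of proper subspaces is $\mathcal H_h$-null.
\end{lemma}

\begin{proof}
Let $S_{m,\nu}$ be the set of unit vectors $\bc$ such that
$\dist(\bc,Z_\ell)\le\rho_\nu^n$ for at least $2^\nu/m$ integers
$|\ell|\le2^\nu$. A unit vector approaching $(Z_\ell)$ lies in $S_{m,\nu}$
for some $m$ and infinitely many $\nu$. Indeed, for small $\delta>0$ and
infinitely many $\nu$, the set \eqref{eq:approach} has at least
$\delta2^\nu$ elements with $\delta2^\nu\le|\ell|\le2^\nu$. For these,
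$e^{\varepsilon\ell^2}\ge ne^{2^\nu}$ once $\nu$ is large.

Let $n!\rho_\nu<1$. Choose vectors in $S_{m,\nu}$ successively, each at
distance greater than $\rho_\nu$ from the span of any $n-1$ or fewer of its
predecessors. Any $n$ of them have determinant of modulus at least
$\rho_\nu^{n-1}$. If $n$ of them were within $\rho_\nu^n$ of one proper
subspace, this modulus would be at most $n!\rho_\nu^n$, which is
impossible. So each $\ell$ serves at most $n-1$ of the chosen vectors, and
the process stops after at most $3mn$ steps. Consequently $S_{m,\nu}$ lies
within $\rho_\nu$ of a union of at most $2^{3mn}$ proper subspaces.

Within a fixed ball, the cone over $S_{m,\nu}$ is therefore covered by
$O(\rho_\nu^{2-2n})$ balls of radius $\rho_\nu$. This cover contributes
$O(h(\rho_\nu))$. Sum over $\nu\ge\nu_0$, let $\nu_0\to\infty$, and take the
union over $m$.
\end{proof}

The next result shows that, for perturbed equations, the subspaces can be
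prescribed freely along a progression, within a fixed neighbourhood.

\begin{proposition}\label{prop:realize}
There are an integer $m$ and an open disk $U$ centred at $1$ with the
following property. For every $n\ge2$ and every sequence
$(w_\ell)_{\ell\in\Z}$ in $U$, there are an equation \eqref{eq:main} with
$\Omega=\{1\}$ and a linear identification of $\C^n$ with the polynomials
$\Pi$ of degree less than $n$, such that $0$ is regular and
\[
 V^{q-1}(2\pi m\ell)=\{\Pi:\Pi(w_\ell)=0\},\qquad\ell\in\Z .
\]
\end{proposition}

\begin{proof}
The entire function $\psi(\zeta)=((e^\zeta-1)/\zeta)^2$ equals $1$ at $0$,
vanishes at the other points of $2\pi i\Z$, and satisfies
$|\psi(x+iy)|\le Ce^{2x^+}/(1+y^2)$. For $m\ge4$ and
$v\in\ell^\infty(\Z)$ put
\[
 \phi_v(z)=\sum_{\ell\in\Z}v_\ell\,\psi(z/m-2\pi i\ell).
\]
Then $\phi_v(2\pi im\ell)=v_\ell$. With an absolute constant $C$,
\begin{equation}\label{eq:phi}
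 |\phi_v(x+iy)|+m|\phi_v'(x+iy)|\le C\|v\|e^{2x^+/m};
\end{equation}
the bound for the derivative is Cauchy's estimate on disks of radius $m$.
Define
\[
 \mathcal W(v)_\ell=\int_\R e^{x-e^x}\exp\phi_v(x+2\pi im\ell)\dd x .
\]
Expanding the second exponential and using \eqref{eq:phi}, we see that
$\mathcal W:\ell^\infty\to\ell^\infty$ is given by an everywhere convergent
power series. We have $\mathcal W(0)_\ell=1$ and
\[
 |(\mathcal W'(0)v)_\ell-v_\ell|
 \le\frac Cm\|v\|\int_\R|x|e^{x^+/2}e^{x-e^x}\dd x .
\]
Fix $m$ so large that $\mathcal W'(0)$ is invertible. By the inverse
function theorem, the image of $\mathcal W$ contains a ball about the
constant sequence $1$. This gives $U$. Choose $v$ with
$\mathcal W(v)_\ell=w_\ell$ for all $\ell$.

Put $\chi(z)=\frac12(e^z-z-\phi_v(z))$ and
$J(z)=\int_{-\infty}^0e^{-2\chi(z+x)}\dd x$. Then $J$ is entire,
$J'=e^{-2\chi}$, and $J(x+2\pi im\ell)\to w_\ell$ as $x\to+\infty$. With
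$\partial=\mathrm d/\mathrm dz$, the functions $f=e^{(n-1)\chi}\Pi(J)$ are
the solutions of $(e^{2\chi}\partial)^n(e^{-(n-1)\chi}f)=0$, that is, of
\[
 \bigl(\partial+(n-1)\chi'\bigr)\bigl(\partial+(n-3)\chi'\bigr)\cdots
 \bigl(\partial-(n-1)\chi'\bigr)f=0 .
\]
This equation has no term in $f^{(n-1)}$. The coefficient of $f^{(j)}$ is a
constant times $(\chi')^{n-j}$, plus a polynomial of degree less than $n-j$
in $\chi',\chi'',\ldots$. Each of these derivatives is
$\frac12e^z+O(e^{|z|/2})$. Thus the coefficient is
$\gamma_je^{(n-j)z}+O(e^{(n-j-1/2)|z|})$, and the equation has the form
\eqref{eq:main} with $a=1$, $b=1-1/(2n)$, $\beta=0$ and $\Omega=\{1\}$.

The roots of $p_1$ are $(n-1)/2,(n-3)/2,\ldots,-(n-1)/2$. They are real and
simple, so $0$ is regular and $V^{q-1}(2\pi m\ell)$ is a hyperplane. If
$\Pi(w_\ell)\ne0$, then $\log|f(x+2\pi im\ell)|\sim(n-1)e^x/2$. Hence this
hyperplane is contained in, and so equal to, $\{\Pi(w_\ell)=0\}$.
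\end{proof}

\subsection{Arithmetic progressions}

We say that a statement holds for \emph{most} $\ell$ if it holds outside a
set of density zero. For a sequence of subspaces write
\[
 Z_\ell^{d,m}=Z_\ell\cap Z_{\ell+d}\cap\cdots\cap Z_{\ell+(m-1)d}.
\]

\begin{lemma}\label{lem:progression}
Let $(Z_\ell)$ be proper subspaces of $\C^n$. Suppose that for all
$d,m\ge1$ there is an integer $n_{d,m}$ such that
$\dim Z_\ell^{d,m}\ge n_{d,m}$ for all $\ell$, while for most $\ell$
equality holds and
\begin{equation}\label{eq:angle}
 \dist(\bc,Z_\ell^{d,m})\le\exp\bigl(e^{|\ell|^{3/2}}\bigr)
 \max_{0\le\nu<m}\dist(\bc,Z_{\ell+\nu d}),\qquad\bc\in\C^n .
\end{equation}
Then there is $d_0\ge1$ such that a vector approaching a sequence
$(Z_{\nu+d_0\ell})_\ell$ belongs to all its members.
\end{lemma}

\begin{proof}
Fix $d$. The integers $n_{d,m}\in[0,n-1]$ do not increase with $m$, so
$n_{d,m}=n_{d,m+1}$ for some $m\le n$. Then
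$Z_\ell^{d,m}=Z_\ell^{d,m+1}=Z_{\ell+d}^{d,m}$ for most $\ell$. Iterating,
we find for each $m'\ge m$ that $Z^{d,m'}_\ell=Z^{d,m}_\ell$ for most
$\ell$. Hence $n_{d,m'}=n_{d,n}$ for all $m'\ge n$.

The space $W_\ell^d=\bigcap_{\nu\in\Z}Z_{\ell+\nu d}$ is a finite
intersection, so its dimension is at least $n_{d,n}$. It lies in
$Z_\ell^{d,n}$, and therefore
\begin{equation}\label{eq:stable}
 W_\ell^d=Z_\ell^{d,n}\quad\text{for most }\ell .
\end{equation}
Since $W^d_\ell$ is periodic in $\ell$, its dimension is always $n_{d,n}$.
Choose $d_0$ to maximize $n_{d,n}$. Then $W_\ell^{d_0}\subset W_\ell^d$
implies $W_\ell^{d_0}=W_\ell^d$ whenever $d_0$ divides $d$.

Suppose that $\bc$ approaches $(Z_{\nu+d_0\ell})_\ell$. For some
$\varepsilon>0$, the part $S$ of the set \eqref{eq:approach} that lies in
$\nu+d_0\Z$ has positive upper density. Szemer\'edi's theorem
\cite{Szemeredi} states that, for each $\delta>0$ and all large $K$, any
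$\delta K$ integers in an interval of length $K$ contain an arithmetic
progression of length $n$. Divide $\Z$ into blocks of length $K$. For small
$\delta$, independent of $K$, the blocks containing at least $\delta K$
elements of $S$ have positive upper density. There are at most $K$ possible
differences. So there is a multiple $d$ of $d_0$ such that
$\ell,\ell+d,\ldots,\ell+(n-1)d\in S$ for a set of $\ell$ of positive upper
density. For infinitely many of these $\ell$, \eqref{eq:angle} and
\eqref{eq:stable} give
\[
 \dist(\bc,W_\nu^{d_0})=\dist(\bc,Z_\ell^{d,n})
 \le\exp\bigl(e^{|\ell|^{3/2}}-e^{\varepsilon(|\ell|-nd)^2}\bigr).
\]
The right side tends to zero, so $\bc\in W_\nu^{d_0}$.
\end{proof}

Call an admissible equation \emph{rigid} if there is an integer $d\ge1$ such
that, for all regular $y$ and all $k<q$, a vector approaching
$(V^k(y+2\pi d\ell))_\ell$ belongs to all these subspaces. Every multiple of
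$d$ then has the same property.

\begin{lemma}\label{lem:rigid}
If the normalized equation \eqref{eq:normal} is rigid for every
$\omega\in\Omega$, then \eqref{eq:main} is tame. With a common $d$,
\begin{equation}\label{eq:union}
 \mathcal E=\bigcup_{\omega\in\Omega}\ \bigcup_{y\text{ regular}}\
 \bigcap_{\ell\in\Z}V^{q-1}(y+2\pi d\ell).
\end{equation}
\end{lemma}

\begin{proof}
For $\bc\ne\mathbf0$, let $k(y)$ be the least $k$ such that
$\bc\in V^k(y+2\pi d\ell)$ for all $\ell$. By rigidity,
Proposition~\ref{prop:transfer} applies. There are finitely many possible
functions $k(y)$, and hence finitely many constants $C_\omega(\bc)$. We
have $C_\omega(\bc)=C_\omega$ exactly when $k\equiv q$. This gives
\eqref{eq:union}, which has finitely many distinct members.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let \eqref{eq:normal} be admissible. Suppose that there are a family, an
integer $d_1\ge1$, a set $\Xi$ and points $\xi_\ell\in\Xi$ such that
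\[
 B_j(t+2\pi id_1\ell)=B_{j,\xi_\ell}(t),\qquad\ell\in\Z .
\]
Suppose also that, for every choice of $k,y_1,\ldots,y_m$ and for most
$\ell$, one of the functions $\Delta$ of Lemma~\ref{lem:minor} is defined at
$\xi_\ell$ and satisfies
\begin{equation}\label{eq:lower}
 |\Delta(\xi_\ell)|\ge\exp\bigl(-e^{|\ell|^{5/4}}\bigr).
\end{equation}
Then the equation is rigid. It is enough to take the $y_\nu$ from a fixed
set containing one point of each interval of regular values.
\end{proposition}

\begin{proof}
Put $Z_\ell=V^k(y+2\pi d_1\ell)$. Translation by $2\pi id_1\ell$ acts on
initial vectors by a matrix $\mathbf T_\ell$, and
$\mathbf T_\ell Z_{\ell+\nu}=V^k_{\xi_\ell}(y+2\pi d_1\nu)$. The coefficients
have exponential type, so Gronwall's inequality gives
$\log\|\mathbf T_\ell^{\pm1}\|\le e^{C(1+|\ell|)}$.

Apply Lemma~\ref{lem:minor} to the values $y+2\pi d_1d\nu$, $0\le\nu<m$, or
to the chosen points of their intervals. Together with \eqref{eq:lower}, it
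gives the hypotheses of Lemma~\ref{lem:progression} with
\begin{equation}\label{eq:generic}
 n_{d,m}=\min_{\xi\in\Xi}\dim\bigcap_{0\le\nu<m}V_\xi^k(y+2\pi d_1d\nu).
\end{equation}
Up to a shift there are finitely many sequences $(Z_\ell)$. A common
multiple of the resulting numbers $d_1d_0$ proves rigidity.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:dichotomy}}\label{ss:dichotomy}

\begin{proof}
We use the following case of the roughness theorem
\cite[Lecture~4, Proposition~1]{Coppel}. Let $\mathbf\Pi$ be a projection
commuting with a matrix $\mathbf D$. Suppose that
$\|e^{s\mathbf D}\mathbf\Pi\|$ and
$\|e^{-s\mathbf D}(\mathbf I-\mathbf\Pi)\|$ are at most $K_0e^{-\alpha s}$
for $s\ge0$, and that $\|\mathbf E\|\le\eta<\alpha/(4K_0^2)$. Let
$\widetilde{\mathbf U}$ be the fundamental matrix of
$\bu'=(\mathbf D+\mathbf E)\bu$ with $\widetilde{\mathbf U}(0)=\mathbf I$.
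Then there is a projection $\mathbf P$ with $\ker\mathbf P=\ker\mathbf\Pi$
such that
\[
 \|\widetilde{\mathbf U}(s)\mathbf P\|,\
 \|(\mathbf I-\mathbf P)\widetilde{\mathbf U}(s)^{-1}\|
 \le\tfrac52K_0^2e^{-(\alpha-2K_0\eta)s},\qquad s\ge0 .
\]

Put $\sigma_0=\sigma_1-4\delta$ and $\sigma_{q+1}=\sigma_q+4\delta$. For
$0\le k\le q$, take
\[
 \mathbf D=e^{iy}\mathbf A-\tfrac12(\sigma_k+\sigma_{k+1})\mathbf I,\qquad
 \alpha=\tfrac12(\sigma_{k+1}-\sigma_k-\delta),
\]
and let $\mathbf\Pi$ be the spectral projection for the first $k$ roots. The
Jordan form of $\mathbf A$ gives the hypothesis with $K_0$ independent of
$y$. Taking $\eta$ small, with $2K_0\eta\le\delta/2$, gives
\eqref{eq:dichotomy} and the ranks.

The image of $\mathbf P$ consists of the initial values of the bounded
solutions. Hence $\mathbf P\mathbf v=\bu(0)$, where $\bu$ is the bounded
solution of
\[
 \bu(s)=e^{s\mathbf D}\mathbf\Pi\mathbf v
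 +\int_0^se^{(s-s')\mathbf D}\mathbf\Pi\mathbf E\bu\dd s'
 -\int_s^\infty e^{(s-s')\mathbf D}(\mathbf I-\mathbf\Pi)\mathbf E\bu\dd s' .
\]
The integral operator has norm at most $2K_0\eta/\alpha<1$. Its Neumann
series converges uniformly, which proves holomorphic dependence.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth}}\label{ss:growth}

\begin{proof}
Let $y\in K+2\pi\Z$ and let $\delta$ be small. By \eqref{eq:sector} and
\eqref{eq:error}, Lemma~\ref{lem:dichotomy} applies with $X=L(1+|y|)$, for a
large $L$ independent of $y$.

Whenever that lemma applies, put $W^k=\im\mathbf P_k$. The second inequality
in \eqref{eq:dichotomy} gives
\[
 \dist(\bu(0),W^{k-1})\le Ce^{-(\sigma_k-\delta)s}\|\bu(s)\|.
\]
Together with the first, this shows that $W^{k-1}\subset W^k$. Decompose
$\bu(0)$ into its components in the spaces $W^k\ominus W^{k-1}$. The $k$th
component has norm at most $\dist(\bu(0),W^{k-1})$. Applying the first
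inequality in \eqref{eq:dichotomy} to each component, we conclude that
\begin{equation}\label{eq:twosided}
 \Bigl|\log\|\bu(s)\|-\max_k\{\sigma_ks+\log\dist(\bu(0),W^{k-1})\}\Bigr|
 \le\delta s+C .
\end{equation}

We have $\log\|\bu\|=\log\|\mathbf Y\|+O(x)$ and
$s=x^\beta e^x(1+O(1/x))+O(X^\beta e^X)$. If
$\bu(0)\in W^k\setminus W^{k-1}$, all limit points of
$\log\|\mathbf Y(x+iy)\|/(x^\beta e^x)$ as $x\to+\infty$ are therefore
within $\delta$ of $\sigma_k$. Since $\delta$ can be taken arbitrarily
small, the limit exists and equals $\sigma_k$. Hence
$W^k=\mathbf MV^k(y)$.

For $X=L(1+|y|)$, Gronwall's inequality on the segment from $0$ to $X+iy$
gives $\log\|\mathbf M^{\pm1}\|\le e^{C(1+|y|)}$. Thus replacing
$\dist(\bu(0),W^{k-1})$ by $\dist(\bc,V^{k-1}(y))$ changes the maximum in
\eqref{eq:twosided} by at most $e^{C(1+|y|)}$. This proves
\eqref{eq:growth}, after renaming $\delta$.

Finally, for large $x$ and bounded $y$, the vector
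$(w^{(j)}(x+iy)/g(x)^j)_j$ satisfies a linear system in $y$ whose matrix has
norm $O(g(x))$. The limit above is therefore a Lipschitz function of $y$. It
takes one of the distinct values $\sigma_k(y)$, so the index $k$ is constant
on each interval of regular values. Hence so is $V^k(y)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:circle}}\label{ss:circle}

\begin{proof}
We begin with a rough bound of a standard kind; compare \cite{HKR}. Put
\[
 W(z)=e^{b|z|}+\sum_{j,\lambda}
 (1+|z|)^{\deg P_{j,\lambda}/(n-j)}e^{\Rea(\lambda z)/(n-j)} .
\]
Then $W\ge1$, $|A_j|\le CW^{n-j}$, and $\log W$ has bounded radial
derivative. On each ray, the vector $(f^{(j)}/W^j)_j$ therefore satisfies a
linear system whose matrix has norm at most $CW$. Gronwall's inequality, in
both directions, gives
\[
 \bigl|\log\|\mathbf Y_\bc(re^{i\theta})\|\bigr|
 \le C\int_0^rW(\rho e^{i\theta})\dd\rho,\qquad r\ge1 .
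\]
For $d\ge0$ we have
$\int_0^r(1+\rho)^de^{a\rho\cos\vartheta}\dd\rho
\le Cr^de^{R\cos\vartheta}+Cr^{d+1}e^{R/2}$. Hence, on $|z|=r$,
\begin{equation}\label{eq:rough}
 \bigl|\log\|\mathbf Y_\bc(z)\|\bigr|
 \le CQ\sum_{\omega\in\Omega}e^{-R(1-\cos\arg(\omega z))}+\epsilon(z),
\end{equation}
where $0\le\epsilon(z)=o(Q)$ uniformly and
$\int_0^{2\pi}\epsilon(re^{i\theta})\dd\theta=o(Q/\sqrt R)$.

The lemma on the logarithmic derivative \cite[Chapter~3, \S1]{GO} gives
$m(r,\phi'/\phi)=O(\log^+T(2r,\phi)+\log r)$ for every entire
$\phi\not\equiv0$, with no exceptional radii. Apply it to $f_\bc$ and its
derivatives. By \eqref{eq:rough},
\begin{equation}\label{eq:lld}
 \int_0^{2\pi}\Bigl|\log\frac{\|\mathbf Y_\bc(re^{i\theta})\|}
 {|f_\bc(re^{i\theta})|}\Bigr|\dd\theta=O(r).
\end{equation}

For $|y|\le L\sqrt R$ and $x=\sqrt{R^2-y^2}$ we have, uniformly,
\[
 x^\beta e^x=Qe^{-y^2/(2R)}(1+o(1)),\qquad e^{C(1+|y|)}=o(Q),\qquad
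 \mathrm d\theta=(1+o(1))\frac{\mathrm dy}R .
\]
Given $\delta>0$, choose a compact set $K\subset[0,2\pi]$ of regular values
with measure at least $2\pi-\delta$. For $y\in K+2\pi\Z$,
Lemma~\ref{lem:growth} gives
$\bigl|\log\|\mathbf Y_\bc(z_\omega(r,y))\|-F_\omega(r,y)\bigr|
\le(\delta+o(1))Q$. The other $y$ in the window have measure
$O(\delta L\sqrt R)$, and there both terms are $O(Q)$ by \eqref{eq:rough}
and \eqref{eq:Fbounds}. Letting $\delta\to0$ and using \eqref{eq:lld}
proves \eqref{eq:circle}.

By Jensen's formula, $N(r,1/f_\bc)$ is the mean of $\log|f_\bc|$ on $|z|=r$,
up to a constant. By \eqref{eq:rough} and \eqref{eq:lld}, the part of the
circle outside the windows contributes at most
$(\epsilon_L+o(1))Q/\sqrt R$ in modulus, where $\epsilon_L\to0$ as
$L\to\infty$. By \eqref{eq:Fbounds}, the same is true of the part
$|y|>L\sqrt R$ of the right side of \eqref{eq:all}. Letting $L\to\infty$
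proves \eqref{eq:all}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{ss:exact}

\begin{proof}
Formula \eqref{eq:all} is part of Lemma~\ref{lem:circle}. By definition,
(ii) implies (i). Proposition~\ref{prop:transfer}, with $d=1$ and
$k\equiv q$, shows that (i) implies (iii).

Suppose that (iii) holds for $\omega$ and $y_0$, and that $\|\bc\|=1$. There
are $\delta>0$ and arbitrarily large $N$ such that
\[
 \dist(\bc,V^{q-1}(y_0+2\pi\ell))\le\exp(-e^{2\delta N^2})
\]
for at least $\delta N$ integers $|\ell|\le N$. Choose $r$ so that
$R=\delta N^2$, and fix a compact interval $I$ of regular values around
$y_0$. For these $\ell$ and $y\in I+2\pi\ell$, the term $k=q$ in $F_\omega$
is at most $CQ-e^{2R}$. For large $N$ it follows that
\[
 F_\omega(r,y)\le Qe^{-y^2/(2R)}\sigma_{q-1}(y).
\]
On these intervals $y^2/R$ is bounded and $\sigma_q-\sigma_{q-1}$ is bounded
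away from zero. Their total length is at least a constant times $\sqrt R$.
Everywhere else, and for the other elements of $\Omega$, use the upper bound
in \eqref{eq:Fbounds}. Its integral over $\R$ is $(2\pi C_\omega+o(1))D(r)$.
So \eqref{eq:all} gives, along these radii,
\[
 N(r,1/f_\bc)\le\Bigl(\sum_\omega C_\omega-\delta'\Bigr)D(r)/R
\]
for some $\delta'>0$. Integration of \eqref{eq:count} would give
$N(r,1/f_\bc)\sim\sum_\omega C_\omega D(r)/R$. Hence (ii) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}\label{ss:size}

\begin{proof}
If \eqref{eq:test} holds, then $\mathcal H_h(\mathcal E)=0$ by
Theorem~\ref{thm:exact} and Lemma~\ref{lem:cover}.

Suppose that it fails, so that $\sum_\nu h(\rho_{2\nu})=\infty$. Write
$B(\alpha,t)$ for closed disks in $\C$. We use the mass transference
principle \cite[Theorem~2]{BV} in the following form. Let $h$ be a gauge and
$t_\nu\to0$. If $\limsup_\nu B(\alpha_\nu,h(t_\nu)^{1/2})$ has full area in
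$\C$, then $\limsup_\nu B(\alpha_\nu,t_\nu)$ has positive Hausdorff
$h$-measure in every disk.

Let the $\alpha_\nu$ be independent standard complex Gaussian variables. A
fixed point $w$ lies in $B(\alpha_\nu,h(\rho_{2\nu})^{1/2})$ with
probability at least $c_wh(\rho_{2\nu})$. By the second Borel--Cantelli
lemma and Fubini's theorem, the hypothesis holds almost surely with
$t_\nu=\rho_{2\nu}$. Fix such centres, and take $m$ and $U$ from
Proposition~\ref{prop:realize}. Then
\[
 S=U\cap\limsup_\nu B(\alpha_\nu,\rho_{2\nu})
\]
has positive $h$-measure.

Put $w_\ell=\alpha_\nu$ if $2^{\nu-1}\le|\ell|<2^\nu$ and $\alpha_\nu\in U$.
Put $w_\ell=1$ for all other $\ell$. Consider the equation given by
Proposition~\ref{prop:realize}, and let $\Pi$ have a zero $w\in S$. For
infinitely many $\nu$ and all $2^{\nu-1}\le|\ell|<2^\nu$,
\[
 \dist(\Pi,V^{q-1}(2\pi m\ell))\le C|\Pi(w_\ell)|
 \le C_\Pi\rho_{2\nu}\le\exp(-e^{\ell^2/2}).
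\]
Thus $\Pi\in\mathcal E$ by Theorem~\ref{thm:exact}.

Write $\Pi(w)=b_0+b_1w+\cdots+b_{n-1}w^{n-1}$. For
$\mathbf b=(b_1,\ldots,b_{n-1})$ in a small ball $B$ about $(1,0,\ldots,0)$,
the map $w\mapsto-\sum_{j\ge1}b_jw^j$ is bi-Lipschitz on $U$ with constant
$2$. It sends $S$ into the slice of $\mathcal E$ over $\mathbf b$. Hence
there is $c>0$ such that every cover of such a slice by small disks of radii
$t_\nu$ has $\sum h(t_\nu)\ge c$. Now cover $\mathcal E$ by small balls of
radii $t_\nu$, apply this to each slice, and integrate over
$\mathbf b\in B$. This gives $\sum t_\nu^{2n-2}h(t_\nu)\ge c'>0$. Positivity
is preserved by a linear change of coordinates, so
$\mathcal H_h(\mathcal E)>0$.

The last assertion follows, since a countable union of proper subspaces is
$\mathcal H_h$-null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coupling}}\label{ss:coupling}

\begin{proof}
The point is that varying $\kappa$ and moving from one strip to another are
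the same operation. Fix $\omega\in\Omega$ and write $\kappa=e^{-\xi}$. If
$f$ solves \eqref{eq:kappa}, then $w(t)=f((t+\xi)/\omega)$ solves
\eqref{eq:normal} with coefficients
\[
 B_{j,\xi}(t)=e^{-(n-j)\xi}B_j(t+\xi).
\]
By \eqref{eq:sector}, these form a family, and
\begin{equation}\label{eq:shift}
 B_{j,\xi}(t+2\pi i\ell)=B_{j,\xi+2\pi i\ell}(t).
\end{equation}
The subspaces of \eqref{eq:kappa} at $y+\Ima\xi$ are the images of the
$V^k_\xi(y)$ under one invertible matrix, independent of $y$. So, by
Lemma~\ref{lem:rigid}, it suffices to prove that the equation with parameter
$\xi$ is rigid for $\xi$ outside a polar set. The image of a polar set under
$e^{-\xi}$ is polar.

Fix $k,y_1,\ldots,y_m$, take $\Xi=\C$, and let $\xi_*$ be as in
Lemma~\ref{lem:minor}. For $N\ge1$, the disk $|\xi|<N$ has height at most
$e^{CN}$. Indeed, \eqref{eq:sector} and \eqref{eq:error} allow $X=LN$ with
$L$ fixed and large, and the coefficients are at most $e^{CN}$ on the
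segments from $0$ to $X+iy_\nu$.

For $|\ell|>|\xi_*|$, let $\Delta_\ell$ be the function of
Lemma~\ref{lem:minor} on $|\xi|<20|\ell|$. Then $\log|\Delta_\ell|$ is
subharmonic and nonpositive, and
$\log|\Delta_\ell(\xi_*)|\ge-e^{C|\ell|}$. Let $N>|\xi_*|$ be an integer.
For $|\ell|\ge N$, the disk $|\xi-\xi_*|<10|\ell|$ contains the disk
$|\xi-2\pi i\ell|<N$. The submean inequality on the larger disk gives
\[
 \int_{|\xi|<N}\bigl|\log|\Delta_\ell(\xi+2\pi i\ell)|\bigr|\dd A(\xi)
 \le100\pi\ell^2e^{C|\ell|}.
\]
Consequently the series of nonpositive terms
\[
 v(\xi)=\sum_{|\ell|\ge N}e^{-|\ell|^{5/4}}\log|\Delta_\ell(\xi+2\pi i\ell)|
\]
is integrable and subharmonic in $|\xi|<N$. Outside the polar set
$\{v=-\infty\}$ its terms tend to zero. There \eqref{eq:lower} holds for all
large $|\ell|$, with $\xi_\ell=\xi+2\pi i\ell$.

Take the union of these polar sets over $N$, $\omega$, $k$, and the
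countably many choices of $y_1,\ldots,y_m$ required in
Proposition~\ref{prop:criterion}. Outside this union, that proposition
applies with $d_1=1$, by \eqref{eq:shift}. This proves the first assertion.

\medskip
Now suppose that $p_\omega(\mu)=\mu^n+\gamma_0$. For the values of $\xi$
just found, each intersection in \eqref{eq:union} has dimension at most the
number $n_{d,n}$ in \eqref{eq:generic}, with $k=q-1$. So it suffices to
show, for each regular $y$ and each $d$, that
\begin{equation}\label{eq:trivial}
 \bigcap_{0\le\nu<n}V_\xi^{q-1}(y+2\pi d\nu)=\{\mathbf0\}
 \quad\text{for some }\xi\in\C .
\end{equation}

Suppose not. For each real $\xi>1$, choose a nonzero solution $w_\xi$ in
this intersection. Normalize it so that
$\widetilde w_\xi(t)=w_\xi(t-\beta\log\xi)$ has a unit initial vector. The
equation for $\widetilde w_\xi$ has coefficients
$e^{-(n-j)\xi}B_j(t+\xi-\beta\log\xi)$. As $\xi\to+\infty$, they tend to
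$\gamma_je^{(n-j)t}$ locally uniformly. More precisely, by
\eqref{eq:sector} they equal
\[
 (\gamma_j+o(1))\bigl(g_\xi(x)e^{i\Ima t}\bigr)^{n-j},\qquad
 g_\xi(x)=(1+x/\xi)^\beta e^x,
\]
uniformly for $x=\Rea t\ge0$ and bounded $\Ima t$. Use the weight $g_\xi$ in
\eqref{eq:system}. With one fixed $X$, we have $\|\mathbf E\|\le\eta$ on all
$n$ lines for all large $\xi$. On each line, the vector $\bu$ of
$\widetilde w_\xi$ has exponential growth rate at most $\sigma_{q-1}$ in
$s$. By \eqref{eq:dichotomy}, $\bu(0)\in\im\mathbf P_{q-1}$, and hence
\[
 \|\bu(s)\|\le Ce^{(\sigma_{q-1}+\delta)s}\|\bu(0)\|,
\]
with $C$ independent of $\xi$. Passing to a convergent subsequence, we find
that the intersection in \eqref{eq:trivial} is also nonzero for the limit
equation
\[
 w^{(n)}+\gamma_0e^{nt}w=0 .
\]

Translation by $2\pi id$ is a linear operator $\mathbf T$ on the solutions of
this equation. The intersection equals
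$\bigcap_{\nu<n}\mathbf T^{-\nu}V^{q-1}(y)$. It is $\mathbf T$-invariant by
the Cayley--Hamilton theorem, so it contains an eigenvector. In the variable
$e^t$, the origin is a regular singular point with all exponents zero. Thus
each solution is a polynomial in $t$ plus a term tending to zero as
$\Rea t\to-\infty$ in horizontal strips, and this polynomial determines the
solution. For an eigenvector of $\mathbf T$ the polynomial is constant. The
eigenvector is therefore a multiple of $\Phi(e^t)$, where
\[
 \Phi(\zeta)=\sum_{\nu=0}^\infty
 \frac{(-\gamma_0\zeta^n)^\nu}{(n^\nu\nu!)^n}.
\]
Let $\mu$ be any root of $p_\omega$. By Stirling's formula, $\Phi$ has
exponential type $|\mu|$. This type is attained on the ray $\mu\zeta>0$,
where all terms are positive. The indicator of $\Phi$ is the support
function of a convex set \cite[Chapter~I]{Levin}. This set lies in the
closed disk of radius $|\mu|$ about $0$, and so it contains $\overline\mu$.
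The indicator at $y$ is therefore at least
$\max_\mu\Rea(\mu e^{iy})=\sigma_q(y)$. This contradicts
$\Phi(e^t)\in V^{q-1}(y)$, and proves \eqref{eq:trivial}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classes}}\label{ss:classes}

\begin{proof}
In both cases $\beta=0$ and, for each $\omega\in\Omega$,
\[
 B_j(t)=\gamma_je^{(n-j)t}+\sum_{\lambda<n-j}S_{j,\lambda}(t)e^{\lambda t},
\]
with real $\lambda$ and polynomials $S_{j,\lambda}$. By
Lemma~\ref{lem:rigid}, it suffices to verify the hypotheses of
Proposition~\ref{prop:criterion}.

\medskip
(a) Here the $S_{j,\lambda}$ are constants. Let $\lambda_1,\ldots,\lambda_p$
be the exponents in the sums. Form a family by multiplying each term with
exponent $\lambda_\nu$ in these sums by the $\nu$th coordinate of
$\xi\in\C^p$. Put $\xi_\ell=(e^{2\pi id_1\ell\lambda_\nu})_\nu$, where $d_1$
is chosen so that the closure $\Xi$ of the group $\{\xi_\ell\}$ is
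connected. Then $\Xi$ is a torus, possibly a point, and $(\xi_\ell)$ is
uniformly distributed in it by the Kronecker--Weyl theorem.

A bounded neighbourhood of $\Xi$ has finite height, so a single function
$\Delta$ is defined on all of $\Xi$. It is real analytic there and not
identically zero, so its zero set has Haar measure zero. The upper density
of $\{\ell:|\Delta(\xi_\ell)|\le\varepsilon\}$ is at most the Haar measure
of $\{|\Delta|\le\varepsilon\}$, which tends to zero with $\varepsilon$.
Hence \eqref{eq:lower} holds for most $\ell$.

\medskip
(b) Here the exponents are rational. Let $d_1$ be a common denominator, and
form a family by replacing $S_{j,\lambda}(t)$ with $S_{j,\lambda}(t+\xi)$.
Take $\Xi=\C$ and $\xi_\ell=2\pi id_1\ell$. By hypothesis, there is
$0<\rho<1$ such that
\[
 \deg S_{j,\lambda}<\rho\,(n-j-\lambda^+)
\]
for all terms. Let $|\xi|<N$ and $X=\rho\log N$. For $x\ge X$ and bounded
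$y$, the contribution of one term to \eqref{eq:error} is
\[
 O\bigl((N+x)^{\deg S_{j,\lambda}}e^{-(n-j-\lambda^+)x}\bigr).
\]
Since $N\le e^{x/\rho}$, this tends to zero uniformly as $N\to\infty$. On the
segment from $0$ to $X+iy$ we have $|B_{j,\xi}|\le CN^{\rho(n-j)}$.
Gronwall's inequality for $(w^{(j)}/N^{\rho j})_j$ gives
$\log\|\mathbf M^{\pm1}\|=O(N^\rho\log N)$. So the disk $|\xi|<N$ has height
$o(N)$.

On this disk $|\Delta|\le1$ and $|\Delta(\xi_*)|\ge e^{-o(N)}$. By Jensen's
formula, $\Delta$ has $o(N)$ zeros in $|\xi|<N/2$. Divide $\Delta$ by the
Blaschke product of these zeros for the disk $|\xi|<N/2$. By Harnack's
inequality, the quotient has modulus at least $e^{-o(N)}$ on
$|\xi|\le N/4$. Each Blaschke factor has modulus at least $1/N$ at distance
at least $1$ from its zero. Hence $|\Delta(\xi_\ell)|\ge e^{-N\log N}$ for
all but $o(N)$ of the points $\xi_\ell$ in $|\xi|\le N/4$. Use
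$N=8\pi d_12^\nu$ for the indices $2^{\nu-1}\le|\ell|<2^\nu$. This gives
\eqref{eq:lower} for most $\ell$.
\end{proof}

\section{Further consequences and questions}\label{sec:questions}

\subsection{Examples}

\begin{example}
Consider
\[
 f'''+\kappa^3z^3(e^{3z}+8e^{3iz})f=0,
\]
which for $\kappa=1$ is an example in \cite{Li}. For $\kappa=1$ we have
$p_1=\mu^3+1$ and $p_i=\mu^3-8$. By Theorem~\ref{thm:coupling}, for $\kappa$
outside a polar set \emph{every} nonzero solution satisfies
\[
 n(r,1/f)\sim\frac{9\sqrt3\,|\kappa|}{(2\pi)^{3/2}}\,r^{3/2}e^r .
\]
\end{example}

\begin{example}
For all $E,F\in\C$, the equations
\[
 f''+(E+\cos z+\cos\sqrt2z)f=0,\qquad f''+(E+Fz+\cos z)f=0
\]
satisfy conditions (a) and (b) of Theorem~\ref{thm:classes}, respectively.
So each has only finitely many exceptional solutions up to constant factors,
and $n(r,1/f)/D(r)$ has a limit for every nonzero solution.
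\end{example}

\subsection{Further questions}

Is every unperturbed equation tame? A positive answer would remove the polar
set from the first assertion of Theorem~\ref{thm:coupling} for these
equations, and would settle the question of \cite[\S7.5]{Li} completely. By
Proposition~\ref{prop:criterion}, it would be enough to prove
\eqref{eq:lower} for the functions $\Delta_\ell$ of
Section~\ref{ss:coupling} at most of the points $2\pi i\ell$. We have not
been able to do this in general. Theorem~\ref{thm:size} shows that it cannot
follow from the growth condition \eqref{eq:gap} alone.

\end{document}
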